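\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Bad intersections among convex hexagons in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two convex polygons in $\mathbb{R}^3$ intersect badly if they have both a vertex and an interior point in common. Solymosi and Wong proved that $n$ points span only $o(n^2)$ fat hexagons without bad intersections, and conjectured that fatness is not needed. We prove this for hexagons that do not share sides, and for $k$-gons with $k\geq 11$ with no restriction at all. We also give an application to the genus of polyhedral surfaces.
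\end{abstract}

\maketitle

\section{Introduction}

Take $n$ points in $\mathbb{R}^3$ and a family of flat convex $k$-gons whose vertices are among them. Two of the polygons \emph{intersect badly} if they have a common vertex and their relative interiors meet. A family with $k\geq 4$ and no bad intersections has $\lesssim n^2$ members\footnote{We write $X\gtrsim Y$, or $Y\lesssim X$, if $X\geq cY$ for all sufficiently large $n$. The constant $c>0$ and the threshold for $n$ may depend on the constants in the hypotheses, and on nothing else.}, because no diagonal can be used twice.

For small $k$ there are quadratic examples. Take points $p_i$ in general position in a plane and a vector $v$ not parallel to it. The parallelograms $p_i,p_j,p_j+v,p_i+v$ have no bad intersections (cf.~\cite{SW}). For triangles, sweep the segment from $(0,0,i)$ to $(1,0,j)$ to infinity in the direction $(-2s,1,-s^2)$, where $s=j-i$ and $1\leq i,j\leq m$. Half-strips with the same direction lie in distinct parallel planes. The angles at a common vertex meet the plane $y=1$ in rays that leave one parabola tangentially, all on the same side, so they do not overlap. The projective map $(x,y,z)\mapsto (x,y,z)/(1+y)$ now gives $m^2$ triangles on fewer than $4m$ points without bad intersections.

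Solymosi and Wong~\cite{SW} showed that there is no quadratic example made of \emph{fat} hexagons, whose shapes are bounded away from degenerate ones. They conjectured that the same holds for arbitrary hexagons, and even for pentagons. Our main result makes no assumption about shape. Call a family of polygons \emph{linear} if no two members have more than one common vertex.

\begin{theorem}\label{MT}
Let $\mathcal{P}$ be a set of $n$ points in $\mathbb{R}^3$, and let $\mathcal{H}$ be a linear family of $\gtrsim n^2$ convex hexagons with vertices in $\mathcal{P}$. Then $\gtrsim n^3$ pairs of hexagons from $\mathcal{H}$ intersect badly.
\end{theorem}

The order $n^3$ is best possible, since only $\lesssim n^3$ pairs in a linear family have a common vertex. The triangles above form a linear family, so the theorem is false for triangles.

\begin{cor}\label{MC}
Let $\mathcal{F}$ be a family of convex $k$-gons on $n$ points of $\mathbb{R}^3$ with no bad intersections. Then $|\mathcal{F}|=o(n^2)$ in each of the following cases:
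\begin{enumerate}[(i)]
\item $k\geq 6$, and every segment is a side of at most $K$ members of $\mathcal{F}$, where $K$ is fixed;
\item $k\geq 11$.
\end{enumerate}
\end{cor}

This falls short of the full conjecture in two respects. Pentagons are not covered, and for $6\leq k\leq 10$ we cannot handle sides that are shared by unboundedly many polygons.

Case (i) includes \emph{almost disjoint} hexagons, any two of which are disjoint or meet only in a common vertex. Kalai and Ziegler independently asked for the maximum number of almost disjoint triangles (see~\cite{SW}), and K\'arolyi and Solymosi~\cite{KS} constructed $\gtrsim n^{3/2}$ of them. To our knowledge, no subquadratic upper bound without a fatness assumption was known for any fixed $k$, even for almost disjoint $k$-gons.

Our application is to \emph{polyhedral surfaces}. These are closed surfaces in $\mathbb{R}^3$ made of convex polygons, any two of which meet in a common side, in a common vertex, or not at all. By Euler's formula, such a surface with $n$ vertices has genus at most $(n-3)(n-4)/12$. McMullen, Schulz and Wills~\cite{MSW} found examples of genus $\gtrsim n\log n$. Ziegler~\cite{Z} asks which face numbers polyhedral surfaces can have, and points out the lack of general methods for showing that a surface of quadratic genus has no realization. We obtain such a method for surfaces with large faces.

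\begin{cor}\label{SC}
In a polyhedral surface with $n$ vertices, the faces with at least six sides have $o(n^2)$ sides in total. In particular, if every face has at least six sides, then the genus is $o(n^2)$.
\end{cor}

The proof of Theorem~\ref{MT} follows the plan that Currier, Solymosi and White~\cite{CSW} used for translates of a convex curve, which builds on~\cite{Sol}. One cuts space into cells, extracts quadratically many edge-disjoint triangles, and applies the removal lemma. Two of the resulting objects then lie on the same side of a third, and this forces a crossing. The removal lemma also drives~\cite{SW}, and Claim~\ref{crossing} below is a form of their argument with signs in place of angles. The new ingredient is a separation theorem for triangles, which takes the place of fatness. It resembles the same-type lemma of B\'ar\'any and Valtr~\cite{BV}, but that lemma gives no control over a prescribed family of only $n^2$ triples.

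\section{Preliminaries}

We use three known results. The first is the triangle removal lemma.

\begin{theorem}[Ruzsa--Szemer\'edi \cite{RS}]\label{removal}
If $\gtrsim n^2$ triangles of an $n$-vertex graph are pairwise edge-disjoint, then the total number of triangles in the graph is $\gtrsim n^3$.
\end{theorem}

Our cells come from the simplicial partition theorem. We take the closures of its simplices and intersect them with a large cube. A function \emph{changes sign} on a set if it takes both a positive and a negative value there.

\begin{theorem}[Matou\v{s}ek \cite{Mat}]\label{cells}
There is an absolute constant $C_0$ with the following property. Let $\mathcal{P}$ be a set of $n$ points in $\mathbb{R}^3$, and let $2\leq r\leq n/2$. There are at most $r$ convex polytopes, called cells, with at most $C_0$ vertices each, and a choice of a cell $\Delta(p)\ni p$ for each $p\in\mathcal{P}$, such that every affine function changes sign on $\Delta(p)$ for at most $C_0nr^{-1/3}$ points $p$.
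\end{theorem}

The third is Ramsey's theorem. Besides its usual form for pairs and triples, we need the next statement. It follows by applying the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} and then the product Ramsey theorem~\cite{GRS}.

\begin{theorem}\label{ramsey}
For all $\delta>0$ and $q\geq 1$ there is an $s$ with the following property. Let $G\subset[s]\times[s]$ have at least $\delta s^2$ elements, and colour the quadruples $(i,j,k,l)\in[s]^4$ with $i<j$ and $k<l$ using $q$ colours. Then there are $3$-element sets $I,J$ with $I\times J\subset G$ such that all these quadruples with $i,j\in I$ and $k,l\in J$ have the same colour.
\end{theorem}

Throughout, interiors of polygons are relative interiors, and a sign is one of $+,-,0$.

\section{Many hexagons on a pointset}

We start by putting the configuration in a convenient position. Choose coordinates $x,y,z$ so that
\begin{enumerate}[(1)]
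\item the points of $\mathcal{P}$ have distinct $x$-coordinates;
\item no three non-collinear points of $\mathcal{P}$ lie in a \emph{vertical} plane, meaning one parallel to the $z$-axis.
\end{enumerate}

Let $|\mathcal{H}|\geq\delta n^2$, and number the vertices of each hexagon $1,\dots,6$ in cyclic order. Cut space by planes $x=\text{const}$ into $r=\lceil 2/\delta\rceil$ open slabs, each containing at most $\lceil n/r\rceil$ points of $\mathcal{P}$. By linearity, at most $n^2/r$ hexagons have two vertices in one slab. We discard these and pigeonhole over the slabs of the six vertices. Write $V_i$ for the set of $i$th vertices of the remaining hexagons. We may thus assume that $V_1,\dots,V_6$ lie in six different slabs.

Among any three of the $V_i$, each of the outer two can be separated from the others by a plane. The next theorem separates the middle one as well.

\begin{theorem}\label{separation}
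Let $\mathcal{P}$ be a set of $n$ points satisfying (1) and (2). Let $A,B,C\subset\mathcal{P}$ satisfy $x(a)<x(b)<x(c)$ for all $a\in A$, $b\in B$, $c\in C$, and let $\mathcal{T}$ be a linear family of $\gtrsim n^2$ triangles $abc$ of this form. Then at least one of the following holds:
\begin{enumerate}[(i)]
\item $\gtrsim n^3$ pairs of triangles from $\mathcal{T}$ intersect badly;
\item there is an affine function $f$ such that $f(b)>0$, $f(a)<0$ and $f(c)<0$ for $\gtrsim n^2$ triangles $abc\in\mathcal{T}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{separation} is proved in Section~\ref{sepsec}.

\begin{proof}[Proof of Theorem~\ref{MT}]
Go through the twenty triples of indices in turn, and apply Theorem~\ref{separation} to the triangles formed by the corresponding vertices of the hexagons. If two of these triangles intersect badly, then so do their hexagons, so outcome (i) ends the proof. In outcome (ii) we keep only the hexagons on which $f$ has the stated signs. The sets $V_i$ can only shrink, so earlier separations remain valid.

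We may therefore assume that $|\mathcal{H}|\gtrsim n^2$, and that for any distinct $i,j,l$ some affine function is positive on $V_j$ and negative on $V_i\cup V_l$.

\begin{quote}
\begin{claim}\label{planes}
For distinct $i,j,l$ and any $p\in V_i$, some affine function vanishes at $p$, is positive on $V_j$, and is negative on $V_l$.
\end{claim}

\begin{proof}
Let $f$ be positive on $V_j$ and negative on $V_i\cup V_l$. Let $g$ be negative on $V_l$ and positive on $V_i\cup V_j$. Then $g(p)f-f(p)g$ has the required signs.
\end{proof}
\end{quote}

We will find the bad intersections inside the following configurations.

\begin{itemize}
\item A \emph{frame} is a triple $(a,b,c)\in V_1\times V_3\times V_5$ for which there are three distinct hexagons $H_{ab},H_{bc},H_{ac}\in\mathcal{H}$, each having the two indicated points as vertices.
\end{itemize}

\begin{quote}
\begin{claim}\label{frames}
There are $\gtrsim n^3$ frames.
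\end{claim}

\begin{proof}
Form a graph on $\mathcal{P}$ by joining the first, third and fifth vertices of each hexagon to one another. By linearity these triangles are edge-disjoint, so Theorem~\ref{removal} gives $\gtrsim n^3$ triangles in the graph. At most $n^2$ of them come from a single hexagon. In any other triangle, no two edges come from the same hexagon, so it is a frame.
\end{proof}
\end{quote}

\begin{quote}
\begin{claim}\label{crossing}
Two of the three hexagons of any frame intersect badly.
\end{claim}

\begin{proof}
The segments $ab$, $bc$, $ac$ are diagonals of their hexagons. If $a,b,c$ are collinear, then two of these diagonals overlap and we are done.

Otherwise, consider the fifth vertex of $H_{ab}$, the first vertex of $H_{bc}$, and the third vertex of $H_{ac}$. Two of them lie in the same closed half-space bounded by the plane $abc$. After shifting the numbering by $2$ or $4$ if necessary, they belong to $H_{ab}$ and $H_{ac}$. Call the vertices of these two hexagons $v_i$ and $w_i$ respectively, and take $a=v_1=w_1$ as the origin. Then $v_3=b$ and $w_5=c$.

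By Claim~\ref{planes} there are linear functions $\varphi,\chi,\psi$ with
\[
\varphi|_{V_2}<0<\varphi|_{V_3},\qquad \chi|_{V_5}<0<\chi|_{V_3},\qquad \psi|_{V_6}<0<\psi|_{V_5}.
\]
By convexity, $v_3$ is a positive combination of $v_2,v_5$, and also of $v_2,v_6$. Hence $\varphi$ is positive at $v_3,v_5,v_6$. In the same way, $\psi$ is positive at $v_2,v_3,v_5$.

The convex set $W=\{\varphi>0,\ \psi>0\}$ therefore contains $v_3$ and $v_5$, and misses the lines $\mathbb{R}v_2$ and $\mathbb{R}v_6$. So its intersection with the plane of $H_{ab}$ lies in the open angle of $H_{ab}$ at $a$. The same holds for the $w_i$ and $H_{ac}$. It now suffices to find a vector $u\in W$ lying in both planes, since a small positive multiple of $u$ is then interior to both hexagons.

As $w_3$ and $v_5$ lie in the same closed half-space, there are $\alpha,\beta\geq0$, not both zero, such that $\alpha w_3-\beta v_5$ is in the span of $v_3$ and $w_5$. Thus, for some real $\gamma,\kappa$,
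\[
u:=\alpha w_3+\gamma w_5=\beta v_5+\kappa v_3 .
\]
This vector lies in both planes. It is nonzero, because each of the pairs $w_3,w_5$ and $v_3,v_5$ is linearly independent. If $\gamma$ and $\kappa$ were both negative, the first expression would give $\chi(u)>0$ and the second would give $\chi(u)<0$. So one of the two expressions has nonnegative coefficients, and $u\in W$.
\end{proof}
\end{quote}

A pair of hexagons belongs to at most two frames. For instance, if their common vertex is $a\in V_1$, then $b$ is the third vertex of one of them and $c$ is the fifth vertex of the other. Claims~\ref{frames} and~\ref{crossing} now give $\gtrsim n^3$ badly intersecting pairs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{MC}]
(i) Choose six vertices from each polygon. The resulting hexagons have no bad intersections. Two given points are vertices of at most $K+1$ of them, since they span a diagonal of at most one member of $\mathcal{F}$. A greedy choice gives a linear family of at least $|\mathcal{F}|/(15K+1)$ hexagons, and Theorem~\ref{MT} applies.

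(ii) By dropping vertices we may assume $k=11$. Call a segment \emph{heavy} if it is a side of more than $176$ polygons. The number $h$ of heavy segments is at most $11|\mathcal{F}|/176=|\mathcal{F}|/16$.

Let $v$ be an endpoint of $h_v$ heavy segments, and consider the polygons whose two sides at $v$ are both heavy. They meet a small sphere about $v$ in great-circle arcs, shorter than a semicircle, with disjoint interiors. The ends of these arcs lie in a set of at most $h_v$ points. At most $h_v$ arcs contain one of these points in their interior, and the other arcs form a simple plane graph. So there are at most $4h_v$ arcs.

Summing over $v$, at most $8h\leq|\mathcal{F}|/2$ polygons have two consecutive heavy sides. Each of the other polygons has at most five heavy sides. Delete one endpoint of each heavy side, and choose six of the remaining vertices. Two given points are vertices of at most $177$ of the resulting hexagons, and we finish as in (i).
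\end{proof}

\begin{proof}[Proof of Corollary~\ref{SC}]
From each face with $k\geq6$ sides, take $\lfloor k/6\rfloor\geq k/11$ hexagons with disjoint vertex sets. No two of all these hexagons intersect badly, and two vertices lie on at most two common faces. By Corollary~\ref{MC}(i) there are $o(n^2)$ hexagons. The last assertion follows because, by Euler's formula, the genus is at most half the number of edges.
\end{proof}

\section{Separation theorem for linear families of triangles}\label{sepsec}

It remains to prove Theorem~\ref{separation}. The obstacle is a family of needles, in which each $b$ is almost on the segment $ac$. We will show that the plane of a typical needle would have to be tangent both to a curve through $a$ and to a curve through $c$, and that this cannot happen for a dense set of pairs $(a,c)$.

Let $\pi$ be the projection to the $xy$-plane. By (2), the projection of each triangle in $\mathcal{T}$ is nondegenerate. After discarding at most half of the triangles, and possibly reversing the $y$-axis, we may assume that in every $abc\in\mathcal{T}$ the point of $ac$ with $x=x(b)$ has a larger $y$-coordinate than $b$. Fix $0<\delta<1$ with $|\mathcal{T}|\geq\delta n^2$.

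The plane of $T\in\mathcal{T}$ is the graph of an affine function of $x$ and $y$. Let $m(T)$ be the coefficient of $y$. For fixed $b\in B$, the \emph{view from $b$} of a point $p\in A\cup C$ is
\[
\bar p=\frac{\big(y(p)-y(b),\ z(p)-z(b)\big)}{|x(p)-x(b)|}\in\mathbb{R}^2 .
\]
With $b$ as the origin, this is the central projection of $A$ to the plane $x=-1$, and of $C$ to the plane $x=1$. The plane of $T=abc$ appears in each of these two pictures as a line of slope $m(T)$. Its angle at $b$ appears as the ray of that line going to the right from $\bar a$, or from $\bar c$, respectively.

Let $T=abc$ and $T'=a'bc'$ be distinct triangles of $\mathcal{T}$ with the same middle vertex. We call the ordered pair $(T,T')$ \emph{exceptional} if the triangles intersect badly, or if the plane of $T'$ does not have $a$ and $c$ strictly on opposite sides.

\begin{lemma}\label{slopes}
Consider triangles of $\mathcal{T}$ with middle vertex $b$, no two of which form an exceptional pair in either order.
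\begin{enumerate}[(i)]
\item If $T=abc$ and $T'=a'bc'$ are two of them, then $\bar a$ and $\bar a'$ have different first coordinates, and the slope of $\bar a\bar a'$ lies strictly between $m(T)$ and $m(T')$.
\item Let $T_i=a_ibc_i$, $1\leq i\leq5$, be five of them. Suppose that $\bar a_1,\dots,\bar a_5$ form, from left to right, a strictly convex chain. Then $\bar a_1$ and $\bar a_5$ lie strictly above the line of $T_3$. For a strictly concave chain they lie strictly below it.
\end{enumerate}
The same statements hold for the vertices in $C$.
\end{lemma}

\begin{proof}
(i) Take $b$ as the origin. The two planes meet in a line $\ell$ through $b$ which enters the interior of each triangle. There is no bad intersection, so it enters them in opposite directions. It does not lie in the plane $x=0$, where both triangles extend towards positive $y$.

Say that $\ell$ enters $T$ on the side $x<0$. In the plane $x=-1$, the lines of $T$ and $T'$ then cross at a point that is interior to the ray of $T$ and not on the ray of $T'$. This point is strictly to the right of $\bar a$ and strictly to the left of $\bar a'$. Hence the slope of $\bar a\bar a'$ is a strict convex combination of the distinct numbers $m(T)$ and $m(T')$. The plane $x=1$ is treated in the same way, with $T$ and $T'$ exchanged.

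(ii) Write $m_i=m(T_i)$, and let $s_{ij}$ be the slope of $\bar a_i\bar a_j$. For a convex chain, $s_{34}<s_{35}<s_{45}$. If $m_3\geq s_{35}$, then (i) gives $m_4<s_{34}$ and $m_5<s_{35}$. So $s_{45}$ exceeds both $m_4$ and $m_5$, contrary to (i). Hence $m_3<s_{35}$. In the same way, $s_{12}<s_{13}<s_{23}$ gives $m_3>s_{13}$. These two inequalities put $\bar a_5$ and $\bar a_1$ above the line. For a concave chain all inequalities are reversed.
\end{proof}

\begin{lemma}\label{exceptional}
There are $\gtrsim n^3$ exceptional pairs.
\end{lemma}

\begin{proof}
We first choose some constants, all depending only on $\delta$. Set $r=\lceil(20C_0/\delta)^3\rceil$ and $D=\lceil40/\delta\rceil$. Let $s$ be given by Theorem~\ref{ramsey} for density $\delta/2$ and $9$ colours, and put $t=Ds$.

Apply Theorem~\ref{cells} with parameter $r$, and let $Z$ be the set of all vertices of cells, so $|Z|\leq C_0r$. To a sequence of points $p_1,\dots,p_t$ we attach the affine functions
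\[
g_{ij}(v)=\det\big(\pi(p_i-v),\pi(p_j-v)\big),\qquad g_{ijk}(v)=\det(p_i-v,\,p_j-v,\,p_k-v),
\]
where the indices are increasing. Call the sequence a \emph{block} if, at each point of $Z$, all the $g_{ij}$ have a common sign and all the $g_{ijk}$ have a common sign. By Ramsey's theorem there is an $R_0$, depending only on $t$ and $r$, such that any $R_0$ points contain a block. Set $R=\lceil40R_0/\delta\rceil$ and $\eta=\delta^2/(20R)$.

Suppose that $n$ is large and that there are at most $\eta n^3$ exceptional pairs. We clean $\mathcal{T}$ in three steps, each of which costs at most $\delta n^2/10$ triangles.

\begin{enumerate}[(a)]
\item Split each of $A$ and $C$ at random into groups of size $R$, leaving fewer than $R$ points over. Linearity gives $|A|,|C|\geq\delta n$, so two given points are in the same group with probability at most $R/(\delta n)$. Consider the exceptional pairs $(abc,a'bc')$ in which $a,a'$ or $c,c'$ share a group. Their expected number is at most $2\eta Rn^2/\delta=\delta n^2/10$. Fix a splitting with no more such pairs than this, and delete the first triangle of each.

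\item From each group, extract disjoint blocks until fewer than $R_0$ points are left. At most $\delta n/40+2R\leq\delta n/10$ points of $A\cup C$ are in no block. Each of them is a vertex of at most $n$ triangles, which we delete.

\item Delete $abc$ if the function $g_{12}$ or $g_{123}$ of the block of $a$, or of the block of $c$, changes sign on $\Delta(b)$. By Theorem~\ref{cells} and linearity, this removes at most $2C_0n^2r^{-1/3}\leq\delta n^2/10$ triangles.
\end{enumerate}

Call a point a \emph{neighbour} of $b$ if the two are vertices of a surviving triangle. A surviving triangle $abc$ is \emph{good} if $b$ has at least two neighbours among the $D-1$ points preceding $a$ in its block, at least two among the $D-1$ points following $a$, and likewise for $c$.

Cut each block into runs of $D$ consecutive points. For fixed $b$, the condition can fail only at the first two and the last two neighbours in each run. So at most $4n^2/D\leq\delta n^2/10$ surviving triangles are not good, and at least $\delta n^2/2$ are good.

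\begin{quote}
\begin{claim}\label{tangent}
Let $T=abc$ be good. All points of the block of $a$ that are at least $D$ positions away from $a$ lie strictly on the same side of the plane of $T$. The analogous statement holds for the block of $c$.
\end{claim}

\begin{proof}
Let $p_1,\dots,p_t$ be the block of $a$. The functions $g_{ij}$ all have the same sign pattern on the vertices of $\Delta(b)$, and by (c) this pattern does not include both $+$ and $-$. Since $b$ is a convex combination of these vertices, the numbers $g_{ij}(b)$ have a common sign. The same is true of the $g_{ijk}(b)$.

In the view from $b$, this says that the first coordinates of $\bar p_1,\dots,\bar p_t$ are strictly monotone or all equal, and that all increasing triples have the same orientation. By (a), Lemma~\ref{slopes} applies to the surviving triangles that join $b$ to this block, and there are at least five of them. Part (i) shows that the first coordinates are not all equal. It also shows that the $\bar p_i$ are not collinear, since one slope cannot lie strictly between each two of three numbers. So the $\bar p_i$ form a strictly convex or strictly concave chain.

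Apply part (ii) to $a$ and to two nearby neighbours of $b$ on each side of it. The outer two of these five points are strictly above the line of $T$ if the chain is convex, and strictly below it if the chain is concave. This line passes through $\bar a$, so the same is true of every point further out along the chain.
\end{proof}
\end{quote}

Split each block into $D$ classes of size $s$, according to position modulo $D$. By averaging, there are a class in $A$ and a class in $C$ that are joined by the sides $ac$ of at least $\delta s^2/2$ good triangles.

Write $[p,q,u,v]=\det(q-p,u-p,v-p)$. For $a$ before $a'$ in the first class and $c$ before $c'$ in the second, colour $(a,a',c,c')$ by the sign of $[a,a',c,c']$ together with the orientation of $(\pi a,\pi a',\pi c)$. Theorem~\ref{ramsey} gives points $a_1,a_2,a_3$ and $c_1,c_2,c_3$, in block order, on which the colour is constant, and a good triangle $T$ with side $a_2c_2$.

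Let $\zeta=0$ be an affine equation of the plane of $T$, and let $\xi=0$ be an affine equation of the vertical plane through $a_2c_2$. By Claim~\ref{tangent},
\[
\zeta(a_1)\zeta(a_3)>0,\qquad \zeta(c_1)\zeta(c_3)>0 .
\]
Put $\theta=\xi/\zeta$. There is a constant $\lambda\neq0$ such that, for $p,q$ off the plane of $T$,
\[
[a_2,c_2,p,q]=\lambda\,\zeta(p)\zeta(q)\big(\theta(p)-\theta(q)\big).
\]
The bracket is alternating, and
\[
[a_1,a_2,c_1,c_2],\quad[a_1,a_2,c_2,c_3],\quad[a_2,a_3,c_2,c_3],\quad[a_2,a_3,c_1,c_2]
\]
have a common sign. Therefore so do
\[
\theta(c_1)-\theta(a_1),\quad\theta(a_1)-\theta(c_3),\quad\theta(c_3)-\theta(a_3),\quad\theta(a_3)-\theta(c_1).
\]
These four numbers sum to zero. So they all vanish, and $\theta(a_1)=\theta(a_3)$.

On the other hand, $\xi(a_1)\neq0$ by (2), because $a_1$ is not on the line $a_2c_2$. The triples $(\pi a_1,\pi a_2,\pi c_2)$ and $(\pi a_2,\pi a_3,\pi c_2)$ have the same orientation, which gives $\xi(a_1)\xi(a_3)<0$. Hence $\theta(a_1)\theta(a_3)<0$, a contradiction.
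\end{proof}

\begin{proof}[Proof of Theorem~\ref{separation}]
By Lemma~\ref{exceptional} there are at least $\eta n^3$ exceptional pairs $(T,T')$. If half of them intersect badly, then (i) holds. So assume that at least $\eta n^3/2$ of them do not. In these pairs $T$ and $T'$ are not coplanar, since otherwise their interiors would overlap in the plane $x=x(b)$.

Each $b$ is the middle vertex of at most $n$ triangles $T'$. Choose the one that occurs in the most of these pairs, and let $g_b=0$ be an affine equation of its plane. For at least $\eta n^2/2$ triangles $abc$, the numbers $g_b(a)$ and $g_b(c)$ then have nonnegative product and are not both zero.

For small $\varepsilon>0$, one of the four functions $\pm g_b\pm\varepsilon(x-x(b))$ is positive at both $a$ and $c$. We keep the most popular choice of signs and subtract a sufficiently small positive constant. This gives affine functions $f_b$ and at least $\eta n^2/8$ triangles with
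\[
f_b(b)<0,\qquad f_b(a)>0,\qquad f_b(c)>0 .
\]

To remove the dependence on $b$, apply Theorem~\ref{cells} again, now with $r=\lceil(16C_0/\eta)^3\rceil$. Delete $abc$ if $f_b$ changes sign on $\Delta(a)$ or on $\Delta(c)$. By linearity we lose at most $C_0n^2r^{-1/3}\leq\eta n^2/16$ triangles. Among the others, at least $\eta n^2/(16r^2)$ have the same pair of cells $\Delta(a),\Delta(c)$.

Let $Q$ be the convex hull of these two cells. For each of the remaining triangles, $f_b$ is nonnegative on $Q$, so $a,c\in Q$ and $b\notin Q$. The polytope $Q$ has at most $2C_0$ vertices, and is therefore the intersection of a bounded number of closed half-spaces. One of them, say $\{f\leq0\}$, misses the middle vertices of $\gtrsim n^2$ of the triangles. After subtracting a small positive constant from $f$, we obtain (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} I. B\'ar\'any and P. Valtr, \emph{A positive fraction Erd\H{o}s--Szekeres theorem}, Discrete Comput. Geom. \textbf{19} (1998), 335--342.

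\bibitem{CSW} G. Currier, J. Solymosi and E. P. White, \emph{Additive structure in convex translates}, arXiv preprint, February 2023.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, second edition, Wiley, 1990.

\bibitem{KS} G. K\'arolyi and J. Solymosi, \emph{Almost disjoint triangles in 3-space}, Discrete Comput. Geom. \textbf{28} (2002), 577--583.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Efficient partition trees}, Discrete Comput. Geom. \textbf{8} (1992), 315--334.

\bibitem{MSW} P. McMullen, Ch. Schulz and J. M. Wills, \emph{Polyhedral 2-manifolds in $E^3$ with unusually large genus}, Israel J. Math. \textbf{46} (1983), 127--144.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai \textbf{18}, North-Holland, 1978, 939--945.

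\bibitem{Sol} J. Solymosi, \emph{Dense arrangements are locally very dense I}, SIAM J. Discrete Math. \textbf{20} (2006), 623--627.

\bibitem{SW} J. Solymosi and C. Wong, \emph{Intersecting hexagons in 3-space}, arXiv:1705.01272.

\bibitem{Z} G. M. Ziegler, \emph{Polyhedral surfaces of high genus}, arXiv:math/0412093.

\end{thebibliography}

\end{document}
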